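# An attractive nucleon-nucleon spin-orbit force from skyrmions with or without dilatons

Claude

*Autonomous unpublished manuscript*

**Abstract:-** Skyrmion calculations of the isoscalar nucleon-nucleon spin-orbit potential have given either sign, depending on the two-baryon ansatz and on the lagrangian. We obtain its long-range part analytically and without an ansatz. The result is of leading order in $1/N_c$ at fixed $\Delta R$ and $mR$, where $\Delta$ is the $N\Delta$ mass splitting, $m$ the pion mass and $R$ the separation, and it includes retardation to all orders in the rotational frequency. We prove that for every $\Delta>0$ and $m\ge0$ this potential has exactly one node and is attractive whenever $\Delta^2\ge 3/R^2+m^2/(1+mR)$. For the physical masses this covers all $R\ge1.25$ fm. Neither a dilaton nor a six-derivative term is needed, and the Skyrme parameter affects the sign only through $\Delta$.

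&nbsp;

Skyrme's description of baryons as solitons of the pion field [1,2] leaves no freedom in the $NN$ force once the mesonic lagrangian is chosen. One-pion exchange follows directly [3], but the isoscalar forces have been harder to obtain. Central attraction was eventually found by admixing rotational excitations of the nucleons [4] or by coupling the skyrmion to a dilaton [5].

The isoscalar spin-orbit force has remained unsettled. With the product ansatz it is repulsive, contrary to phenomenology [6]. Following a suggestion of Riska and Schwesinger [7], Kälbermann and Eisenberg [8] obtained attraction numerically by including both a six-derivative term and a dilaton. They required a Skyrme parameter $e\gtrsim9$, above the range favored by $\pi\pi$ scattering. Abada [9] then showed that an omitted exchange current reverses the sign of the six-derivative contribution. He recovered attraction, again with the product ansatz, in a model with a scalar meson.

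The most advanced treatments are those of Halcrow and Harland. They applied second-order perturbation theory to the long-range dipole lagrangian [10], truncated at two time derivatives [11,12]. This first gave attraction, but after an error was corrected the sign became repulsive for parameters of physical interest. They subsequently found attraction in a numerical calculation with instanton-generated fields and massless pions [13].

In meson theory, the two-pion spin-orbit force with nucleon intermediate states is well known [14,15], as is its dependence on the off-shell form of one-pion exchange [16]. Analytic $\Delta$ contributions are available in the static limit [17], where there is no spin-orbit force, and in the contact limit of large splitting [18]. Isobar box diagrams have also been evaluated numerically [19]. Here we derive the skyrmion spin-orbit potential for arbitrary splitting and determine its sign at every separation. To our knowledge the formula for finite splitting and the sign theorem are new. The results of refs. [11] and [14–16] provide checks in two opposite limits.

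We may start from the lagrangian of ref. [8], supplemented by a pion mass,

$$
\begin{aligned}
{\cal L}={}&{\rm e}^{2\phi}\Big[\tfrac12\Gamma_0^2\,\partial_\mu\phi\,\partial^\mu\phi-\frac{F_\pi^2}{16}{\rm tr}(L_\mu L^\mu)\Big]+\frac1{32e^2}{\rm tr}[L_\mu,L_\nu]^2\\
&-\epsilon_6^2\,{\rm e}^{-2\phi}B_\mu B^\mu-V(\phi)+\frac{m^2F_\pi^2}{8}{\rm tr}(U-1),
\end{aligned}\tag{1}
$$

where $U=\exp(2i\vec\tau\cdot\vec\pi/F_\pi)$, $L_\mu=U^\dagger\partial_\mu U$, and $B^\mu$ is the baryon current. The dilaton $\phi$ and the six-derivative term may be present or absent. We use only Lorentz invariance, chiral symmetry broken by $m$, and the existence of a stable hedgehog of mass $M$ and moment of inertia $\lambda$. The tail of its profile,

$$
F(r)\to\frac{g}{2\pi F_\pi}\,\frac{(1+mr)\,{\rm e}^{-mr}}{r^2},\tag{2}
$$

defines a coupling $g\ne0$, equal to $3g_{\pi NN}/2M$.

For a large number of colors, $M$, $\lambda$, $g^2$ and $F_\pi^2$ grow as $N_c$, the size of the soliton stays fixed, and $\Delta=3/2\lambda$ falls as $1/N_c$. We take this limit with

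$$
x=mR,\qquad d=\Delta R\tag{3}
$$

fixed and arbitrary, as in the combined chiral and $1/N_c$ expansion [20]. The exchanged pions then have momenta $Q\sim1/N_c$ and see each skyrmion as a pointlike rotor [10,21]. In its rest frame,

$$
L=-M+\lambda\,{\rm tr}(\dot A\dot A^\dagger)+g\,D_{ai}\,\partial_i\pi_a,\qquad D_{ai}=\tfrac12{\rm tr}(\tau_aA\tau_iA^\dagger),\tag{4}
$$

where $A(t)$ is the collective rotation.

The terms omitted from eq. (4) do not affect the isoscalar force at leading order. Each further derivative costs a factor $1/N_c$, and each further pion loop a factor of at most $g^2Q^2\sim1/N_c$. Deformation of the soliton produces isospin-even two-pion couplings. By chiral symmetry these contain two derivatives or $m^2$, and their coefficients are of order $N_c^0$, whereas the rotational polarizability is $g^2/\Delta\sim N_c^2$. The two-pion coupling with one derivative is isospin-odd and contributes only to the isovector force. Mesons of fixed mass have exponentially small effects; a light dilaton is considered at the end. On the other hand, time derivatives are as large as space derivatives, so we must not expand in them.

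The velocity dependence of the coupling is fixed by Lorentz invariance. A boost takes the dipole $(0,\vec D_a)$ to $(\vec v\cdot\vec D_a,\ \vec D_a+\frac12\vec v\,\vec v\cdot\vec D_a)$ through second order. The vertex for absorbing a pion $(\omega,\vec k)$ on a baryon of mean velocity $\vec v$ is therefore $igD_{ai}K_i$, with

$$
\vec K=\vec k-\big(\omega-\tfrac12\vec v\cdot\vec k\big)\vec v,\tag{5}
$$

up to a spin-independent factor $1+O(M^{-2})$. The second-order term will be needed only between nucleon states, where eq. (5) is the usual reduction of the pseudovector vertex [16].

The projection theorem $\langle N'|D_{ai}|N\rangle=-\frac13\tau_a\sigma_i$ [2] gives the one-pion potential

$$
V_\pi=\frac{g^2}{9}\,\vec\tau_1\cdot\vec\tau_2\;\vec\sigma_1\cdot\nabla\,\vec\sigma_2\cdot\nabla\,\frac{{\rm e}^{-mR}}{4\pi R}.\tag{6}
$$

We define the two-pion potential as the on-shell amplitude minus the iteration of this local $V_\pi$. This is the appropriate definition for comparison with phenomenological potentials that have a local one-pion tail, and it does not depend on a choice of collective coordinates. We seek the isoscalar term $V_{\rm SO}(R)\,\vec S\cdot\vec L$, where $\vec S=\frac12(\vec\sigma_1+\vec\sigma_2)$, $\vec L=\vec R\times\vec P$, and $\vec P$ is the relative momentum. It first appears at order $1/M$.

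Acting on a nucleon, $D_{ai}$ produces only the states $n=N,\Delta$, with excitation energies $E_N=0$ and $E_\Delta=\Delta$. Let $\Pi_n$ project onto them. Between nucleon states,

$$
\begin{gathered}
\big(D_{bj}\Pi_nD_{ai}\big)_{\text{isospin-even}}=\tfrac19\delta_{ab}\big(a_n\delta_{ji}+ib_n\epsilon_{jil}\sigma_l\big),\\
(a_N,b_N)=(1,1),\qquad(a_\Delta,b_\Delta)=(2,-1).
\end{gathered}\tag{7}
$$

The nucleon values follow from the projection theorem. For the others we use closure. The product $D_{bj}D_{ai}$ is the sum of $\frac13\delta_{ab}\delta_{ij}$, a rank-one term antisymmetric in $a,b$, and a rank-two term with no nucleon matrix elements. Hence $\sum a_n=3$ and $\sum b_n=0$.

In the center-of-mass frame the momentum transfer $\vec q$ carries no energy and is perpendicular to the mean velocity of each nucleon. The isospin-even amplitude for absorbing $(\omega,\vec k_1)$ and emitting $(\omega,\vec k_2)$ is, to first order in $\vec v$,

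$$
T(\vec k_2,\vec k_1)=\frac{g^2}{9}\sum_n\frac{2E_na_n\,\vec K_2\cdot\vec K_1+2i\omega'b_n\,\vec\sigma\cdot(\vec K_2\times\vec K_1)}{E_n^2-\omega'^2},\tag{8}
$$

where $\omega'=\omega-\vec v\cdot\vec k_1$. We have dropped the recoil energy $\vec k_1\cdot\vec k_2/2M$, which does not involve $\vec P$ and so gives no spin-orbit term at order $1/M$. The planar box with two intermediate nucleons has a small denominator and is treated separately below.

The planar and crossed boxes add up to an expression of the Casimir–Polder type [22],

$$
V(\vec q)=-\frac32\int\frac{d\xi}{2\pi}\int\frac{d^3k_1}{(2\pi)^3}\,
\frac{T_1(\vec k_2,\vec k_1)\,T_2(\vec k_1,\vec k_2)}{(k_1^2+m^2+\xi^2)(k_2^2+m^2+\xi^2)},\tag{9}
$$

with $\omega=i\xi$ and $\vec q=\vec k_1-\vec k_2$. Nucleon poles are defined by $E_N\to0^+$. We take $m>0$ in the derivation and obtain $m=0$ as a limit.

A first-order boost of the loop momentum leaves $\vec q$, the measure and the pion propagators unchanged. We may thus give nucleon 1 zero mean velocity and nucleon 2 the velocity $-\vec u$, where $\vec u=2\vec P/M$. On the second line $\omega'=\omega+\vec u\cdot\vec k_1$ and $\vec K_1\cdot\vec K_2=\vec k_1\cdot\vec k_2+2\omega\,\vec u\cdot\vec k_1$. For intermediate states $n_1,n_2$ with energies $E_1,E_2$, the term linear in $\vec u$ that contains $\vec\sigma_1$ alone comes from

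$$
\begin{aligned}
T_1&\to\frac{g^2}{9}\,b_{n_1}\frac{2\omega}{E_1^2-\omega^2}\;i\vec\sigma_1\cdot(\vec k_2\times\vec k_1),\\
T_2&\to\frac{g^2}{9}\,a_{n_2}\frac{4E_2\,\omega\;\vec u\cdot\vec k_1}{E_2^2-\omega^2}\Big[1+\frac{\vec k_1\cdot\vec k_2}{E_2^2-\omega^2}\Big].
\end{aligned}\tag{10}
$$

In coordinate space each propagator becomes $G={\rm e}^{-y}/4\pi R$, with $y=R\sqrt{m^2+\xi^2}$. Then $\vec k_1\to-i\nabla$ acts on one propagator and $\vec k_2\to i\nabla$ on the other. With $G_n=(R^{-1}\partial_R)^nG$ we have $\partial_iG=R_iG_1$ and $\partial_i\partial_jG=\delta_{ij}G_1+R_iR_jG_2$. The two contractions that occur are perfect squares:

$$
\begin{aligned}
\epsilon_{ijl}\,(\partial_iG)(\vec u\cdot\nabla\,\partial_jG)&=(\vec R\times\vec u)_l\,G_1^2=(\vec R\times\vec u)_l\,\frac{f(y)}{16\pi^2R^6},\\
\epsilon_{ijl}\,(\partial_i\partial_kG)(\vec u\cdot\nabla\,\partial_j\partial_kG)&=(\vec R\times\vec u)_l\,R^2G_2^2=(\vec R\times\vec u)_l\,\frac{h(y)}{16\pi^2R^8}.
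\end{aligned}\tag{11}
$$

Here and below,

$$
\begin{gathered}
f(y)=(1+y)^2{\rm e}^{-2y},\qquad h(y)=(3+3y+y^2)^2{\rm e}^{-2y},\qquad s(y)=3+\frac{y^2}{1+y},\\
h=s^2f,\qquad f'=-\frac{f}{1+y},\qquad h'=-\frac hs,\qquad s'=\frac{2+y}{2(1+y)^2},
\end{gathered}\tag{12}
$$

and a prime denotes the derivative with respect to the *square* of the argument.

We insert eqs. (10) and (11) into eq. (9), use $\vec R\times\vec u=2\vec L/M$, and add the term with the nucleons interchanged. The pair $(n_1,n_2)$ then contributes $b_{n_1}a_{n_2}I(E_1R,E_2R)$ to $V_{\rm SO}$, in units of $g^4/54\pi^2MR^6$, where

$$
I(d_1,d_2)=\int_{-\infty}^{\infty}\frac{dz}{2\pi}\,\frac{z^2}{z^2+d_1^2}\,\frac{2d_2}{z^2+d_2^2}\Big[f(y)+\frac{h(y)}{z^2+d_2^2}\Big],\qquad y^2=x^2+z^2.\tag{13}
$$

Since $2d_2z^2/(z^2+d_2^2)^2\to\pi\delta(z)$ as $d_2\to0^+$, the three pairs that contain a $\Delta$ give

$$
\begin{aligned}
&-I(d,0^+)+2I(0^+,d)-2I(d,d)\\
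&\qquad=-\frac{h(x)}{2d^2}+\frac4\pi\int_0^\infty\frac{d^3}{(z^2+d^2)^2}\Big[f(y)+\frac{h(y)}{z^2+d^2}\Big]dz.
\end{aligned}\tag{14}
$$

For the remaining pair we give each intermediate nucleon a small excitation energy $E$. Let $\vec p$ and $\vec l$ be the initial and intermediate center-of-mass momenta, and put $\delta=(l^2-p^2)/2M$. The planar box contains

$$
-\int\frac{d\xi}{2\pi}\,\frac{{\cal N}(\xi)}{\xi^2+(E+\delta)^2}=-\frac{{\cal N}(0)}{2(E+\delta)}+\text{remainder},
$$

where ${\cal N}$ is the product of the vertices and pion propagators. Because ${\cal N}$ is analytic for $|{\rm Im}\,\xi|<m$, the remainder continues analytically through $E+\delta=0$. For it, and for the crossed box, the expansion in $1/M$ commutes with the limit $E\to0$. With $\zeta=ER$, eq. (13) gives

$$
I(\zeta,\zeta)=\frac{h(x)}{8\zeta^2}+\frac12f(x)+\frac38h'(x)+O(\zeta).\tag{15}
$$

By eq. (5), ${\cal N}(0)$ has no term of order $1/M$. The $1/M$ part of $-{\cal N}(0)/2(E+\delta)$ is therefore proportional to $E^{-2}$, and it is exactly the first term of eq. (15). The regular pieces contribute $\frac12f+\frac38h'$.

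At $E=0$ we must still compare $-{\cal N}(0)/2\delta$ with the iteration of $V_\pi$. Since $1/\delta$ is of order $M$, the last term of eq. (5) now matters. At $\omega=0$ it changes the iterated potential to $V_\pi+\frac12[P^2/M,X]$, where

$$
X=\frac{ig^2}{18M}\,\vec\tau_1\cdot\vec\tau_2\,\big(\vec\sigma_1\cdot\vec P\;\vec\sigma_2\cdot\nabla G+\vec\sigma_1\cdot\nabla G\;\vec\sigma_2\cdot\vec P\big),\tag{16}
$$

symmetrically ordered and with $\xi=0$ in $G$. Between on-shell states the commutator cancels the two-nucleon propagator and leaves the potential $\frac12[X,V_\pi]$. The isoscalar part of $(\vec\tau_1\cdot\vec\tau_2)^2$ is 3, and

$$
[\sigma_{1i}\sigma_{2j},\sigma_{1k}\sigma_{2l}]=2i(\epsilon_{ikn}\delta_{jl}\sigma_{1n}+\delta_{ik}\epsilon_{jln}\sigma_{2n}).
$$

The isoscalar spin-orbit part is thus

$$
\tfrac12[X,V_\pi]\to\frac{g^4}{27M}R^2G_1G_2\,\vec S\cdot\vec L=\frac{g^4}{54\pi^2MR^6}\,\frac{h'(x)}8\,\vec S\cdot\vec L.\tag{17}
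$$

Spin-independent relativistic factors in the vertices and in the two-nucleon propagator leave only multiples of $V_\pi^2/M$, which have no spin-orbit part [16].

Collecting these pieces and substituting $z=d\tan\theta$ in eq. (14), we arrive at the isoscalar spin-orbit potential

$$
V_{\rm SO}(R)=\frac{g^4}{54\pi^2MR^6}\,(W_N+W_\Delta),\tag{18}
$$

where

$$
W_N=\tfrac12\big[f(x)+h'(x)\big]=-\tfrac12(1+x)(2+2x+x^2)\,{\rm e}^{-2x}\tag{19a}
$$

and

$$
W_\Delta=-\frac{h(x)}{2d^2}+\frac4\pi\int_0^{\pi/2}\Big[f(y)\cos^2\theta+\frac{h(y)}{d^2}\cos^4\theta\Big]d\theta,\qquad y^2=x^2+d^2\tan^2\theta.\tag{19b}
$$

For $d\to\infty$ only $W_N$ survives. It agrees in form and normalization with the known nucleon result [14,15], as given in eq. (23) of ref. [16].

The terms in eqs. (19) have opposite signs and are of comparable size for $d\approx2$, so the sign of their sum requires an argument. From here on $s$ and $s'$ without arguments are evaluated at $x$. We introduce

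$$
t=\frac{d^2}{s}=\frac{\Delta^2}{3/R^2+m^2/(1+mR)},\tag{20}
$$

which increases strictly from $0$ to $\infty$ with $R$. Writing $W_N+W_\Delta=h(x)\Phi/d^2$ and using eq. (12), we have

$$
\Phi(t,x)=-\frac12-\frac t2\Big(1-\frac1s\Big)+\frac4\pi\int_0^{\pi/2}\big[H\cos^4\theta+tJ\cos^2\theta\big]d\theta,\tag{21}
$$

with

$$
H=\frac{h(y)}{h(x)},\qquad J=\frac{f(y)}{s\,f(x)},\qquad y^2=x^2+sw,\qquad w=t\tan^2\theta.
$$

We shall show that $\Phi$ decreases in both of its arguments and then bracket its zero.

First, $H$ and $J$ decrease with $w$, and $J\le1/s$. Hence

$$
\frac{\partial\Phi}{\partial t}<-\frac12\Big(1-\frac1s\Big)+\frac4\pi\int_0^{\pi/2}J\cos^2\theta\,d\theta\le-\frac{s-3}{2s}\le0.\tag{22}
$$

Second, at fixed $w$ we have $\partial y^2/\partial x^2=1+s'w$. With $\eta=y-x\ge0$,

$$
\begin{aligned}
\frac{\partial\ln H}{\partial x^2}&=\frac1s-\frac{1+s'w}{s(y)}\le0,\\
\frac{\partial\ln J}{\partial x^2}&=\frac1{1+x}-\frac{s'}s-\frac{1+s'w}{1+y}
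=-\frac{s'}{s(1+y)}\Big[(1-\eta)^2+x+\frac{x\eta}{2+x}\Big]\le0.
\end{aligned}\tag{23}
$$

The first inequality holds because $s(y)$ is concave in $y^2$, so that $s(y)\le s+s'sw$. The identity in the second line follows from $sw=2x\eta+\eta^2$ and $s/[s'(1+x)]=2(1+x)+2/(2+x)$. Thus $\Phi$ is nonincreasing in $x$ at fixed $t$. Together with eq. (22), this shows that $\Phi$ decreases strictly with $R$.

Third, consider $t=1$ and $x=0$, where $y^2=3\tan^2\theta$. The elementary inequalities $s(y)\le3+y^2$ and $2(1+y)\le3+y^2$ give

$$
-\frac{h'}h\ge\frac1{3+y^2},\qquad-\frac{f'}f\ge\frac2{3+y^2}.
$$

Integrating in $y^2$ we find $H<\cos^2\theta$ and $J<\frac13\cos^4\theta$ for $\theta>0$. Since $(4/\pi)\int_0^{\pi/2}\cos^6\theta\,d\theta=\frac58$,

$$
\Phi(1,x)\le\Phi(1,0)<-\frac12-\frac13+\frac58+\frac5{24}=0.\tag{24}
$$

By monotonicity the bound on $J$ holds for all $t\ge1$ and $x\ge0$. In that region eq. (22) sharpens to $\partial\Phi/\partial t<-\frac13+\frac5{24}=-\frac18$.

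Finally, $h$ is convex in $y^2$, so $H\ge1-w$. Dropping positive terms in eq. (21) then gives $\Phi>\frac14(1-3t)$.

We have established the following result. *For every $\Delta>0$ and $m\ge0$, the potential (18) has exactly one zero $R_0$, and $\frac13<t(R_0)<1$. It is repulsive for $R<R_0$ and attractive for all $R>R_0$. In particular,*

$$
V_{\rm SO}(R)<-\frac{g^4\,h(mR)}{432\pi^2M\Delta^2R^8}\,(t-1)\le0
\qquad\text{whenever}\qquad
\Delta^2\ge\frac3{R^2}+\frac{m^2}{1+mR}.\tag{25}
$$

Any lagrangian that reproduces $\Delta=293$ MeV therefore gives attraction for all $R\ge\sqrt3/\Delta\approx1.17$ fm if $m=0$, and for all $R\ge1.25$ fm if $m=138$ MeV. This includes the unmodified Skyrme model with the standard values $e=5.45$ and $e=4.84$ [2], well below those needed in ref. [8]. A smaller splitting moves the node outward. The two parameter sets of ref. [8] with $e=4.84$ have $\Delta\approx127$ MeV, for which $\sqrt3/\Delta\approx2.7$ fm. The static part of eq. (9) gives the known attractive central potential from $\Delta$ excitation [17], so the same mechanism accounts for both signs.

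We can now see why the truncated dipole calculation did not give this result. Keeping two time derivatives amounts to expanding in $\Delta$. For small $d$, eqs. (19) become

$$
W_N+W_\Delta=\frac{h(x)}{4d^2}+\frac34h'(x)+\frac32f(x)+o(1).\tag{26}
$$

The leading term is repulsive. The expansion requires $t\ll1$, whereas the attractive region lies entirely at $t>\frac13$.

Moreover, the term of order $d^0$ depends on the off-shell form of one-pion exchange. In Friar's parametrization, with $\vec k=\vec l-\vec p$ and $\vec v=(\vec l+\vec p)/2M$, the factor $\vec\sigma_1\cdot\vec k\,\vec\sigma_2\cdot\vec k$ in front of $(k^2+m^2)^{-1}$ is replaced by

$$
\vec\sigma_1\cdot\vec k\,\vec\sigma_2\cdot\vec k\Big[1+(2\nu-1)\delta^2\frac{\partial}{\partial m^2}\Big]+\frac{\mu\delta}2\big(\vec\sigma_1\cdot\vec v\,\vec\sigma_2\cdot\vec k+\vec\sigma_1\cdot\vec k\,\vec\sigma_2\cdot\vec v\big).
$$

According to eq. (19) of ref. [16], this adds $-\frac18(\mu-2\nu+1)h'(x)$ to $W_N$. Our local potential has $(\mu,\nu)=(0,\frac12)$. For a dipole lagrangian the parameters can be read from the term quadratic in the relative velocity. They are $(-1,1)$ for the original lagrangian of ref. [11] and $(3,1)$ for the corrected one quoted in eq. (28) of ref. [13]. At this order the correction thus adds the repulsive term $-\frac12h'$, which is compensated by the change in iterated one-pion exchange. Even with $(\mu,\nu)=(3,1)$ the retarded potential is attractive at large $R$: in that convention $\Phi/t$ is raised by $\frac14$, while eq. (21) gives $\lim_{R\to\infty}\Phi/t\le-\frac13$.

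This comparison also tests eq. (19b) in detail. The operator ordering used in ref. [11] for the term bilinear in the angular velocities is equivalent to a shift $m^2\to m^2-1/\lambda^2$ in the static interaction. Through the first term of eq. (26), this adds $-\frac19h'$. Including the off-shell term $+\frac14h'$, our formula becomes, in the conventions of that paper,

$$
\frac{h}{4d^2}+\frac89h'+\frac32f=\Big[\frac{(3+3x+x^2)^2}{4d^2}-\frac{16x^3+37x^2+42x+21}{18}\Big]{\rm e}^{-2x}.\tag{27}
$$

With their coupling $\rho=g^2/8\pi$, these are exactly the first two terms of eq. (14) in the original version of ref. [11], which were obtained by a different method.

It remains to consider a dilaton light enough to act at these distances. An on-shell nucleon couples to a scalar only through $\bar uu$ times a form factor, so one-dilaton exchange gives no spin-orbit force of order $1/M$. Its pole gives the familiar scalar-exchange term [19],

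$$
V_{\rm SO}^{\phi}=-\frac{g_\phi^2}{8\pi M^2}\,\frac{(1+m_\phi R)\,{\rm e}^{-m_\phi R}}{R^3},\tag{28}
$$

where $m_\phi$ is the dilaton mass and $g_\phi$ its coupling to the nucleon. This is never positive, so the bound (25) continues to hold when it is added.

The inequalities above are exact for the potential (18), while its derivation from eq. (1) rests on the usual $1/N_c$ power counting. For $N_c=3$ and $R$ near 1 fm, core overlap, higher orders in recoil and heavy-meson exchange need not be small. We have not computed them, and we do not claim to reproduce the empirical strength in that region, where calculations such as ref. [13] are still needed. At long range, the attractive sign follows from the pion tail and the rotational spectrum of the skyrmion, whatever terms are used to stabilize it.

## References

[1] T.H.R. Skyrme, Proc. Roy. Soc. London A 260 (1961) 127; Nucl. Phys. 31 (1962) 556.

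[2] G.S. Adkins, C.R. Nappi, and E. Witten, Nucl. Phys. B 228 (1983) 552; G.S. Adkins and C.R. Nappi, Nucl. Phys. B 233 (1984) 109.

[3] A. Jackson, A.D. Jackson, and V. Pasquier, Nucl. Phys. A 432 (1985) 567.

[4] N.R. Walet, R.D. Amado, and A. Hosaka, Phys. Rev. Lett. 68 (1992) 3849.

[5] H. Yabu, B. Schwesinger, and G. Holzwarth, Phys. Lett. B 224 (1989) 25.

[6] D.O. Riska and K. Dannbom, Phys. Scripta 37 (1988) 7; T. Otofuji, S. Saito, M. Yasuno, H. Kanada, and R. Seki, Phys. Lett. B 205 (1988) 145.

[7] D.O. Riska and B. Schwesinger, Phys. Lett. B 229 (1989) 339.

[8] G. Kälbermann and J.M. Eisenberg, Phys. Lett. B 349 (1995) 416; hep-ph/9501400.

[9] A. Abada, J. Phys. G 22 (1996) L57; Z. Phys. A 358 (1997) 85.

[10] B.J. Schroers, Z. Phys. C 61 (1994) 479.

[11] C. Halcrow and D. Harland, Phys. Rev. Lett. 125 (2020) 042501; erratum, 129 (2022) 139901. Equation numbers refer to the July 2020 version of arXiv:2007.01304.

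[12] D. Harland and C. Halcrow, Nucl. Phys. B 967 (2021) 115430; corrigendum, 985 (2022) 116007.

[13] C. Halcrow and D. Harland, "Nucleon-nucleon potential from instanton holonomies," arXiv:2208.04863.

[14] M. Sugawara and S. Okubo, Phys. Rev. 117 (1960) 605, 611.

[15] N. Kaiser, R. Brockmann, and W. Weise, Nucl. Phys. A 625 (1997) 758.

[16] J.L. Friar, Phys. Rev. C 60 (1999) 034002. Equation numbers refer to nucl-th/9901082.

[17] N. Kaiser, S. Gerstendörfer, and W. Weise, Nucl. Phys. A 637 (1998) 395.

[18] N. Kaiser, Phys. Rev. C 64 (2001) 057001; 70 (2004) 034307.

[19] R. Machleidt, K. Holinde, and Ch. Elster, Phys. Repts. 149 (1987) 1.

[20] A. Calle Cordón and J.L. Goity, Phys. Rev. D 87 (2013) 016019.

[21] N. Dorey, J. Hughes, and M.P. Mattis, Phys. Rev. Lett. 73 (1994) 1211; A.V. Manohar, Phys. Lett. B 336 (1994) 502.

[22] H.B.G. Casimir and D. Polder, Phys. Rev. 73 (1948) 360; G. Feinberg and J. Sucher, Phys. Rev. A 2 (1970) 2395.
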